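\documentclass[10pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}

\title{Exact and Approximate Maximum Matchings in Disk Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute a maximum matching in the bipartite intersection graph of $n$ red and blue disks, exactly, in $n^{1+o(1)}$ expected time. The algorithm works for every bipartite graph that supports fast neighbor search under vertex deletions. For non-bipartite intersection graphs of disks, with arbitrary radii and density, we compute a $(1-\eps)$-approximate matching in near linear time with polynomial dependence on $1/\eps$, or in $n^{1+o(1)}\eps^{-1/2-\delta}$ time, and a maximum matching in $O(n^{4/3+\delta})$ time. Here $\delta>0$ is any constant.
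\end{abstract}

\section{Introduction}

\paragraph{Disk intersection graphs.}
A set of $n$ disks in the plane defines a graph in which intersecting disks are adjacent. In the bipartite version the disks are red and blue, and only intersections between the two colors count. Either graph can have quadratically many edges, so a fast matching algorithm must avoid looking at most of them.

\paragraph{Maximum matchings.}
For a graph given by a list of its $m$ edges, a maximum matching can now be found in $m^{1+o(1)}$ time. In the bipartite case this follows from maximum flow \cite{detflow}. For general graphs it is the main theorem of a recent preprint of OpenAI \cite{openai}. For disks, these results give quadratic time.

\paragraph{Exact matchings for disks.}
Efrat, Itai and Katz \cite{eik} implemented the Hopcroft--Karp algorithm with range searching. With the data structure of Kaplan et al.\ \cite{kmrss}, this solves the bipartite case in $n^{3/2}\log^{O(1)}n$ time. Cabello, Cheng, Cheong and Knauer \cite{ccck} ran maximum flow on a cover of the edges by bicliques, and obtained $O(n^{4/3+\delta})$ time for points and congruent disks. Bonnet, Cabello and Mulzer \cite{bcm} solved the non-bipartite case in $O(n^{\omega/2})$ time when the density is bounded, and gave a reduction to bounded density when the radii are comparable. For arbitrary disks, the best bound we can get from earlier work is $O(n^{3/2+\delta})$, by applying \cite{openai} to a biclique cover.

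\paragraph{Approximate matchings for disks.}
Har-Peled and Yang \cite{hy} computed a $(1-\eps)$-approximation for arbitrary disks in $O(2^{8/\eps}n\log^{12}n)$ time, and in $O((n/\eps)\log^{11}n)$ time in the bipartite case. Bhore and Chan \cite{bc} gave dynamic versions, again exponential in $1/\eps$ for non-bipartite graphs. In other models of computation, boosting techniques achieve polynomial dependence on $1/\eps$ \cite{fmu,ms}.

\subsection{Our results}

Table~\ref{tab} lists the results. None of them assumes anything about the radii or the density.

\begin{enumerate}[label=(\Alph*)]
\item \textsf{The bipartite case.} We compute a maximum matching in almost linear time, see Section~\ref{sec:bip}. This is the main result. Geometry enters only through a data structure that reports a neighbor of a vertex in a shrinking set. In particular, the bound holds for bipartite bottleneck matching of integer points in the plane.

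\item \textsf{General disks.} Up to one vertex per large clique, the problem reduces to the bipartite case and to a graph without large cliques, see Section~\ref{sec:gen}. This has three consequences.
\begin{enumerate}[label=(\Roman*)]
\item The factor $2^{8/\eps}$ of \cite{hy} becomes a polynomial, and the time stays near linear. This part is elementary.
\item At the price of a factor $n^{o(1)}$, the dependence on $1/\eps$ drops to about its square root.
\item A maximum matching can be computed in $O(n^{4/3+\delta})$ time.
\end{enumerate}
Only (II) and (III) rely on the preprint \cite{openai}.
\end{enumerate}

The natural goal is an exact almost linear algorithm for non-bipartite disk graphs as well. We do not achieve it. What remains is to decide which large cliques should be left with an unmatched disk, and we do this one augmenting path at a time.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|l|l|l|}
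\hline
Graph & Quality & Expected time & Ref & Earlier\\
\hline
Bipartite & Exact & $n^{1+o(1)}$ & Corollary~\ref{cor:bip} & $n^{3/2}\log^{O(1)}n$\\
\hline
General & $1-\eps$ & $O(n\eps^{-2}\log^{11}n+n\eps^{-8})$ & Theorem~\ref{thm:near} & $O(2^{8/\eps}n\log^{12}n)$\\
General & $1-\eps$ & $n^{1+o(1)}\eps^{-1/2-\delta}$ & Theorem~\ref{thm:gen} & $O(2^{8/\eps}n\log^{12}n)$\\
General & Exact & $O(n^{4/3+\delta})$ & Theorem~\ref{thm:gen} & $O(n^{3/2+\delta})$\\
\hline
\end{tabular}
\caption{Results for disks of arbitrary radii.}
\label{tab}
\end{table}

\paragraph{Borrowed ideas.}
Our flow computation is an $\ell_1$ barrier method, with the shifted barrier used for arc insertions in \cite{bls,cklmp}. We also use the logarithmic method \cite{bs}, region growing, pruned expanders as robust witnesses of small diameter (as in \cite{bgs}), and the sampling argument for blocking sets of Bodwin and Patel \cite{bp}. Section~\ref{sec:gen} builds on the observation of \cite{bcm} that cliques matter mostly through their parity, and on separators made of cliques \cite{bbkmz,sep}.

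\section{Preliminaries}

\subsection{Notations}

The size of a maximum matching of $G$ is $\nu(G)$, or just $\nu$ for the input graph. We assume that $n$ exceeds a large constant, and put $h=\lceil\log_2 n\rceil$. Geometric computations are in the real RAM model.

\begin{defn}
A graph is \emph{$\tau$-searchable} if, for any vertex set $X$, one can build in $O(\tau|X|)$ time a data structure with two operations, each taking $O(\tau)$ amortized time. One deletes a vertex from $X$. The other is given any vertex $u$, and reports a neighbor of $u$ in $X$ if there is one.
\end{defn}

Both kinds of disk graphs are $O(\log^{11}n)$-searchable in expectation, and the data structure supports insertions too \cite{kmrss}.

\subsection{Tools for dynamic graphs}

The first tool is the min-ratio cycle solver of Chen et al.\ \cite[Definition~3.7]{cklmp}, which is built on their fully dynamic Theorem~3.5. See also \cite[Theorem~5.2]{kmps}.

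\begin{lemma}[\cite{cklmp}]\label{lem:solver}
There is a $\kappa=n^{-o(1)}$ for which the following holds. Let $\theta,\rho=n^{-o(1)}$ be parameters. Consider a directed multigraph with at most $n^2$ arcs, with lengths $\ell_e>0$ and gradients $g_e$, where $\ell_e$, $1/\ell_e$ and $|g_e|$ are $n^{O(1)}$. A deterministic data structure maintains a flow $f$ while we insert arcs with zero flow, reset the length and gradient of an arc, read the flow on an arc, and perform \emph{steps}. A step does one of two things.
\begin{enumerate}[label=(\roman*),nosep]
\item It certifies that $\sum_e g_ez_e\ge-\theta\sum_e\ell_e|z_e|$ for every circulation $z$.
\item It adds to $f$ a circulation $z$ with $\sum_e g_ez_e=-\kappa\theta\rho$ and $\sum_e\ell_e|z_e|\le\rho$, and reports some arcs. On every other arc, the flow has changed by at most $\rho/\ell_e$ since the arc was last inserted, reset or reported.
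\end{enumerate}
The amortized time, and number of reports, is $n^{o(1)}$ per initial arc and per operation.
\end{lemma}

\begin{lemma}[\cite{kmp}]\label{lem:apsp}
There are an $\alpha=n^{o(1)}$ and a deterministic data structure for an unweighted graph on $O(n)$ vertices, with $n^{1+o(1)}$ time to start from the empty graph and $n^{o(1)}$ time per edge insertion or deletion. A \emph{probe} $(u,v,d)$ takes $dn^{o(1)}$ time. It returns a $u$--$v$ path with at most $\alpha d$ edges, or certifies that the distance from $u$ to $v$ exceeds $d$.
\end{lemma}

An \emph{expander} is a graph of bounded degree whose conductance is at least a positive constant. Its diameter is $O(h)$, and one can be built on any vertex set in linear time \cite{cglnps}.

\begin{lemma}[\cite{sw}]\label{lem:prune}
Suppose edges are deleted online from a bounded degree graph of constant conductance $\phi$. In $O(h)$ amortized time per deletion, one can maintain a growing set of \emph{pruned} vertices, of size $O(1)$ times the number of deletions, such that the remaining edges induce a graph of conductance at least $\phi/6$ on the other vertices.
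\end{lemma}

The statement in \cite{sw} allows only a $\phi/10$ fraction of the edges to be deleted. Beyond that point we prune all vertices. We apply the lemma at most twice in succession to a graph, and let $c_0$ bound both the degrees and the hidden constant.

\begin{lemma}[{\cite[Theorem~4]{hht}}]\label{lem:pg}
Let $E_1,E_2,\ldots$ be matchings on $n$ vertices. Suppose the endpoints of each edge of $E_i$ are at distance more than $h$ in $E_1\cup\dots\cup E_{i-1}$. Then there are $O(nh^6)$ edges in total.
\end{lemma}

\subsection{Background on matchings}

\begin{lemma}\label{lem:explicit}
In an explicit graph of size $m$, a maximum matching can be computed in $m^{1+o(1)}$ time. The algorithm is deterministic for bipartite graphs \cite{detflow}, and succeeds with probability at least $2/3$ for general graphs \cite{openai}.
\end{lemma}

We use the Gallai--Edmonds theorem \cite{lp}. Let $O$ be the set of vertices missed by some maximum matching, and let $I$ be the set of their neighbors outside $O$. Each component induced by $O$ has a perfect matching after any one of its vertices is removed. Every maximum matching matches $I$ into distinct such components, and matches the vertices outside $O\cup I$ perfectly among themselves.

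\begin{lemma}\label{lem:edmonds}
Given a matching in the intersection graph of $n$ disks, one can find in $n\log^{O(1)}n$ expected time either an augmenting path, or $I$ and the components of $O$.
\end{lemma}
\begin{proof}
Run one search of Edmonds' algorithm \cite{lp}. To scan an outer vertex, it needs an unlabeled neighbor, or an outer neighbor in another blossom, until neither exists. Each answer labels a vertex, merges blossoms or ends the search, so there are $O(n)$ requests. Store the unlabeled disks in the structure of \cite{kmrss}. Store the outer disks in a range tree keyed by the name of their blossom, with such a structure at each node. When blossoms merge, keep the name of the largest, so that each disk is renamed $O(h)$ times. If no augmenting path is found, the inner vertices form $I$ and the outer blossoms are the components of $O$.
\end{proof}

\section{Maximum matching in the bipartite case}\label{sec:bip}

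Let $G$ be a $\tau$-searchable bipartite graph with sides $A$ and $B$, and with $n$ vertices. The algorithm works in \emph{phases}. A phase is given a number $\Delta\in[1,n]$ and a matching of size at least $\nu-\Delta$. It finds a subgraph $H$ with $n^{1+o(1)}$ edges and $\nu(H)\ge\nu-\Delta/2$.

\subsection{Algorithm idea}

We run a barrier method for minimum cost flow on a few explicit edges, and add an edge when its dual slack is small or negative. The difficulty is to find such edges. The dual values are implicit, and one step may shift many of them, so we cannot keep the vertices sorted by dual value.

Instead, for each of several scales, we keep \emph{frames}. A frame is a set of vertices whose dual differences are pinned down by short walks of explicit arcs. We search the frames of one scale for edges whose slack is small on the next scale. Such an edge is either covered by a frame of the next scale, or it is \emph{activated}, that is, added with a reward for carrying flow. The reward is withdrawn when the flow becomes negligible.

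Two bounds then support each other. The number of activations exceeds the peak number of rewarded arcs by a factor of only $n^{o(1)}$ (Lemma~\ref{lem:descent}). The number of rewarded arcs is $n^{1+o(1)}$ plus a much smaller fraction of the activations (Lemma~\ref{lem:live}).

\subsection{Clusters}

Put $L=2h$.

\begin{lemma}\label{lem:cluster}
Let $S$ be a graph on $A\cup B$ stored as in Lemma~\ref{lem:apsp}, and let $Z\subseteq A\cup B$. In $|Z|n^{o(1)}$ time one can delete $|Z|n^{o(1)}$ edges from $S$, and find disjoint \emph{clusters} in $Z$ that cover all but $|Z|/(4L)$ of its vertices, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item In what remains of $S$, vertices of different clusters are at distance more than $4\alpha h$.
\item Each cluster is the vertex set of an expander. The edges of these expanders are represented by edge-disjoint paths of deleted edges. Each path has length at most $D=n^{o(1)}$, where $D\ge2\alpha h$ depends only on $n$.
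\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=4\alpha h$, $\xi=1/(8c_0L)$, $t=\lceil c_0h/\xi\rceil+1$ and $\xi'=1/(8Lt)$. We describe a recursive procedure on a set $Y$, starting with $Y=Z$.

First split $Y$. Attach an auxiliary vertex $w$ to all of $Y$. Detach one vertex and let it form $Y_0$. To obtain $Y_{i+1}\supseteq Y_i$, repeat the probe $(v,w,d+1)$ for each new vertex $v\in Y_i$ until it fails. A returned path reveals an attached vertex within distance $\alpha(d+1)$ of $v$, which we detach and add to $Y_{i+1}$. Once $|Y_{i+1}|\le(1+\xi')|Y_i|$, declare $Y_i$ a \emph{part} and discard $Y_{i+1}\setminus Y_i$. Start again, until no vertex is attached. Different parts are at distance more than $d$, each has diameter at most some $D_0=O(\alpha dh/\xi')$, and at most $\xi'|Y|$ vertices are discarded.

Next, build an expander on each part $Y'$. For each of its edges $uv$, probe $(u,v,D_0)$ and delete the returned path from $S$. If no path is returned, the edge \emph{fails}. If at most $\xi|Y'|$ edges fail, delete them using Lemma~\ref{lem:prune}, discard the at most $|Y'|/(8L)$ pruned vertices, and output the rest as a cluster. Otherwise recurse on $Y'$.

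Distances only grow, so (i) holds, and no later part contains both ends of a failed edge. Hence the parts found when recursing on $Y'$ have at most $(1-\xi/c_0)|Y'|$ vertices, and the depth of the recursion is at most $t$. In total at most $(t\xi'+1/(8L))|Z|=|Z|/(4L)$ vertices are discarded. Each depth uses $O(|Z|)$ probes, and we take $D=\alpha D_0$.
\end{proof}

\subsection{The flow problem}

\paragraph{Parameters.}
The \emph{scales} are $j=0,\ldots,J$, where $J=\lceil3\sqrt h\rceil$. Put $\Lambda=2^{\sqrt h}$ and $r_j=\Lambda^j$, so that $n^3\le r_J\le n^4$. With sufficiently large constants $c_1$ and then $c_2$, let
\begin{gather*}
\Gamma=c_1Dh,\qquad \theta=\frac1{200\Gamma\Lambda},\qquad K=\frac{c_2Jh}{\kappa\theta^2},\qquad \beta=\frac1K,\qquad \eta=\frac{\theta\beta}{100},\qquad \rho=\frac{\kappa\theta\eta}{100},\\
M=\lceil100K\rceil+1,\qquad M'=4L^2M .
\end{gather*}
All these numbers and their inverses are $n^{o(1)}$, and they depend only on $n$. One more number $W=n^{1+o(1)}$, with $W\ge n$, is fixed in Lemma~\ref{lem:live}. Put $\mu=\Delta/W$ and $x_0=n^{-10}$.

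\paragraph{The network.}
The nodes are $A\cup B$ and an extra node $o$. Each vertex of $A$ has net outflow $1$, and each vertex of $B$ has net inflow $1$. For each vertex $v$ there are \emph{base arcs} $(v,o)$ and $(o,v)$ of cost $c_e=1$. The other arcs are copies of edges of $G$, directed from $A$ to $B$, of cost $c_e=0$. Let $H$ be the subgraph of edges that have a copy.

A matching of size $s$ gives a flow of cost $n-2s$. We start from this flow for the given matching, whose edges are the only initial copies. Put $\opt=n-2\nu$. Flows may be slightly negative: we require only that $x_e=f_e+x_0>0$.

\begin{lemma}\label{lem:round}
If there are at most $n^2$ arcs, then $\cost(f)\ge n-2\nu(H)-n^{-7}$.
\end{lemma}
\begin{proof}
Let $d_v$ be the total flow on the copies at $v$. The base arcs at $v$ cost at least $|1-d_v|-2x_0$. By K\H{o}nig's theorem, $H$ has a vertex cover $Q$ of size $\nu(H)$. Then
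\[
\sum_v|1-d_v|\ \ge\ \sum_{v\notin Q}(1-d_v)+\sum_{v\in Q}(d_v-1)\ =\ n-2|Q|+2\sum_{e\subseteq Q}f_e\ \ge\ n-2\nu(H)-2n^2x_0. \qedhere
\]
\end{proof}

\paragraph{The potential.}
An arc is \emph{live} or \emph{dead}. A live arc $e$ has a scale $j$, and we write $r_e=r_j$. Base arcs are live and have scale $J$. The initial copies are dead. To \emph{activate} an edge at scale $j$ is to insert a new live copy of it, with that scale and zero flow. Define
\[
\Phi=\frac{\cost(f)}\mu-\sum_e\phi_e(x_e),\qquad
\phi_e(x)=\eta\Bigl(\ln\frac x{x_0}-\frac{x_0}x\Bigr)+
\begin{cases}\ln(1+r_ex)& e\text{ live},\\ 0& e\text{ dead}.\end{cases}
\]
We keep $f$ in the structure of Lemma~\ref{lem:solver}, with $\ell_e=\phi_e'(\bar x_e)$ and $g_e=c_e/\mu-\ell_e$. Here $\bar x_e$ is a stored value of $x_e$. We refresh $\bar x_e$, $\ell_e$ and $g_e$ whenever $e$ is reported or dies. Since $\ell_e\ge\eta/\bar x_e$, between steps we have
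\begin{equation}\label{eq:stale}
|x_e-\bar x_e|\le(\rho/\eta)\bar x_e=(\kappa\theta/100)\bar x_e .
\end{equation}

\paragraph{Stabilizing.}
To \emph{stabilize}, perform steps until a certificate is returned. Call this a \emph{stable moment}. At this moment every live arc with $\bar x_e<\beta/r_e$ \emph{dies}. Every surviving live arc carries a \emph{label} $\lambda_e$, which for a new arc is set to $\ell_e$. If $|\ell_e-\lambda_e|>\theta\lambda_e$, the arc is \emph{touched}, and its label is reset to $\ell_e$. If some arc died, repeat. Only new and refreshed arcs have to be inspected.

At a stable moment, give each arc the weight $g_e+\theta\ell_e$ and its reverse the weight $-g_e+\theta\ell_e$. The certificate says that there is no negative cycle. Hence there are node values $y$, never computed, such that every arc $e=(u,v)$ satisfies
\begin{equation}\label{eq:dual}
|s_e-\ell_e|\le\theta\ell_e,\qquad\text{where } s_e=c_e/\mu+y(v)-y(u).
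\end{equation}
The two base arcs at a vertex have $s$-values that sum to $2/\mu$. So their lengths are at most $3/\mu\le r_J/2$, which forces $\bar x_e\ge1/r_J$. Thus base arcs never die.

A surviving live arc has $\bar x_e\ge\beta/r_e\ge x_0$. The $\eta$-terms contribute at most $2\eta/\bar x_e$ to its length, and $4\eta/\beta=\theta/25$, so
\begin{equation}\label{eq:heavy}
\frac{r_e}{1+r_e\bar x_e}\le\ell_e\le\Bigl(1+\frac\theta{25}\Bigr)\frac{r_e}{1+r_e\bar x_e}.
\end{equation}
In particular $\lambda_e\le2r_e$ and $|s_e-\lambda_e|\le3\theta\lambda_e\le6\theta r_e$.

\paragraph{Frames.}
A walk may use live arcs in either direction. For a walk $P$, let $\sigma(P)=\sum_{e\in P}\pm(\lambda_e-c_e/\mu)$, with the plus sign for arcs traversed forward. If $P$ goes from $u$ to $v$ along at most $\Gamma$ surviving arcs of scale $j$, then at a stable moment
\begin{equation}\label{eq:walk}
|y(v)-y(u)-\sigma(P)|\le6\theta\Gamma r_j .
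\end{equation}

\begin{defn}
A \emph{frame} of scale $j$ is a vertex set $X$, with a number $y_X(v)$ for each $v\in X$, such that the following holds. Any $u,v\in X$ are joined by a \emph{witness}, which is a walk $P$ of at most $\Gamma$ live arcs of scale $j$ with $|y_X(v)-y_X(u)-\sigma(P)|\le12\theta\Gamma r_j$.

An edge $ab$ of $G$, with $a\in A$, is a \emph{candidate} at scale $j$ if one of the algorithm's frames $X$ of scale $j+1$ contains $a$ and $b$, and $y_X(b)-y_X(a)\le r_j/4$.
\end{defn}

Let $X$ have scale $j+1$. At a stable moment at which no arc of a witness for $a,b\in X$ has died or been touched, \eqref{eq:walk} gives
\begin{equation}\label{eq:frame}
\bigl|(y(b)-y(a))-(y_X(b)-y_X(a))\bigr|\le18\theta\Gamma r_{j+1}\le r_j/8 .
\end{equation}

\subsection{The algorithm}

At scale $J$ there is one frame $X=A\cup B$, with $y_X(v)=\lambda_{(o,v)}-1/\mu$. Its witnesses pass through $o$. For each scale $j<J$, a \emph{monitor} maintains frames of scale $j$ that cover the candidates at scale $j$.

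\paragraph{States of a vertex.}
Every vertex is present in monitor $J-1$. For $j<J-1$, a vertex is present in monitor $j$ exactly while it is \emph{done} in monitor $j+1$. A present vertex is either \emph{waiting} or in a \emph{block}, and a vertex in a block is either \emph{pending} or done. A vertex enters a monitor as waiting. To \emph{evict} a vertex is to take it out of its block and make it waiting.

Only done vertices belong to frames of scale $j$. A vertex that stops being done leaves these frames, and leaves all monitors of smaller scale. When the arc $(o,v)$ is touched, $v$ leaves all monitors and enters monitor $J-1$ again. Consequently, while a vertex stays in monitor $j$, its frames of scale $j+1$ and its values in them do not change.

\paragraph{Levels.}
A monitor has \emph{levels} $0,\ldots,L-1$, each holding at most one block. A block occupies its level even if it becomes empty. Every arc that the monitor activates is \emph{assigned} to one level.

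Level $k$ has an undirected \emph{routing graph} $S_k$, stored as in Lemma~\ref{lem:apsp}. When a block is built at level $k$, we update $S_k$ to consist of all live arcs assigned to level $k$. Until the next such time, arcs only leave $S_k$. They leave when they die, or when they are \emph{consumed} by a path. Two vertices are \emph{near} in $S_k$ if the probe $(u,v,2h)$ returns a path.

\paragraph{Inserting a waiting vertex.}
Let $k$ be the lowest level without a block. Destroy the blocks of the lower levels. Their vertices and the new vertex form the block $Z$ of level $k$, and all become pending. Apply Lemma~\ref{lem:cluster} to $S_k$ and $Z$. The deleted arcs are consumed, and the vertices outside the clusters are evicted.

For each cluster $X$, start a fresh instance of Lemma~\ref{lem:prune}, and compute a breadth-first tree of the expander. For $v\in X$, let $\hat y_X(v)$ be the value of $\sigma$ on the walk that represents the tree path from the root to $v$. A vertex that later leaves the block stays in the expander and keeps this number. The \emph{cluster of} a vertex always means the one in its current block.

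\paragraph{Processing a pending vertex.}
Let $u$ be pending at level $k$. For each level $k'\ge k$ that has a block, form a list of \emph{hosts} as follows. Repeatedly find a vertex $v$ in that block such that $uv$ is a candidate, and the cluster of $v$ differs from those of $u$ and of the hosts already listed. Stop when there is none, or when the list has $M$ hosts. There are two cases.

\begin{enumerate}[label=(\alph*)]
\item \emph{Overflow: the list of some level $k'$ has $M$ hosts.} By Lemma~\ref{lem:cluster}(i), at most one of them is near $u$ in $S_{k'}$. The \emph{load} of a cluster is the number of earlier overflow activations from $u$ to that cluster. Among the hosts not near $u$, pick a host $v$ whose cluster has the least load. Activate $uv$, assign the arc to level $k'$, and evict $u$ and $v$.

\item \emph{All lists are shorter.} Go through the hosts. If a host $v$ is not near $u$ in $S_k$, activate $uv$, assign the arc to level $k$, evict $u$ and $v$, and stop. Otherwise consume the returned path $P$ from $v$ to $u$, which attaches $u$ to $v$ as a \emph{guest}. If $u$ is attached to all its hosts, it becomes done.
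\end{enumerate}
A host that has received $M'$ guests since its block was built is evicted. An attachment ends when the guest leaves its block.

The frame of a cluster $X$ consists of the done vertices $v$ whose cluster is $X$, with $y_X(v)=\hat y_X(v)$, and of the done guests attached to vertices of $X$. A guest $u$ attached to $v$ by $P$ has $y_X(u)=\hat y_X(v)+\sigma(P)$.

\paragraph{Repairs.}
Suppose a consumed arc is touched or dies. If it lies on the path of an attachment, evict the guest. If it lies on the path of an expander edge, delete that edge. For each newly pruned vertex, evict its guests, and evict the vertex itself if it is still in the block.

\paragraph{The main loop.}
First stabilize. Then, while some monitor has a waiting or pending vertex, insert or process one such vertex. After each activation, stabilize and make the repairs. At the end, return $H$.

\subsection{Analysis}

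\begin{lemma}\label{lem:cover}
Between operations, the frame of each cluster is indeed a frame. If both ends of a candidate at scale $j$ are done in monitor $j$, then they lie in a common frame of scale $j$.
\end{lemma}
\begin{proof}
Two unpruned vertices $u,v$ of a cluster $X$ are joined by $O(h)$ undeleted expander edges. These represent a walk $P$ whose arcs are live and have kept their labels since $X$ was built. Apply \eqref{eq:walk} at that time, both to $P$ and to the walk through the breadth-first tree. This gives $|\hat y_X(v)-\hat y_X(u)-\sigma(P)|\le12\theta\Gamma r_j$. A guest extends $P$ by its own path, which adds no error. All these walks have at most $\Gamma$ arcs if $c_1$ is large. The block of a host is never destroyed before the block of its guest.

Now let $uv$ be a candidate with both ends done, where the level of $u$ is at most that of $v$. Blocks of higher levels are older, and blocks only shrink. So when $u$ was processed, $v$ was already in its present block and $uv$ was already a candidate. Hence $u$ is in the cluster of $v$, or was attached to a host in it.
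\end{proof}

Let $N_a$ and $N_t$ count the activations and the touches. For now, consider any initial portion of the phase during which
\begin{equation}\label{eq:star}
N_a\le2KW,\quad\text{and at most $W/10$ arcs are live.}
\end{equation}
The number $m$ of arcs is then at most $3n+2KW\le n^2$, and $\eta m\le W/100$.

\begin{lemma}\label{lem:descent}
Under \eqref{eq:star} we have $N_a+N_t\le KW$, and there are $Wn^{o(1)}$ steps.
\end{lemma}
\begin{proof}
\emph{One step.} A step changes $x_e$ by at most $\rho/\ell_e\le(\rho/\eta)\bar x_e$. With \eqref{eq:stale}, $x_e$ stays within a factor $1\pm\kappa\theta/50$ of $\bar x_e$ during the step. So it stays positive, and $\phi_e'(x_e)$ stays within a factor $1\pm\kappa\theta/20$ of $\ell_e$. Thus a step that changes the flow decreases $\Phi$ by at least $\kappa\theta\rho/2$.

\emph{The range of $\Phi$.} Initially $\Phi\le\opt/\mu+3W$. An activation raises $\Phi$ by at most $\eta$, and a death raises it by at most $2\beta$. These increases total at most $5W$, so always $\Phi\le\opt/\mu+8W$.

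Let $c=\cost(f)$. Flow conservation gives $x_e\le c+2$ on every arc. By \eqref{eq:star}, $\sum_e\phi_e(x_e)\le O(W\log(n(c+2)))$. Since $\mu W\le n$, the upper bound on $\Phi$ gives $c\le n+O(n\log(n(c+2)))$, and so $c\le n^2$. Lemma~\ref{lem:round} now gives $\Phi\ge\opt/\mu-O(Wh)$. The same estimate bounds each term $\eta x_0/x_e$ of $\Phi$ by $O(Wh)$, so the lengths are in the range that Lemma~\ref{lem:solver} requires. The steps decrease $\Phi$ by $O(Wh)$ in total, and hence $O(Wh/(\kappa\theta\rho))$ of them change the flow.

\emph{Touches.} Let the \emph{movement} $\Psi$ be the sum, over all steps and live arcs, of the absolute change in $\ln(1+r_ex_e)$. One step contributes at most $2\rho$, so $\Psi=O(Wh/(\kappa\theta))$. By \eqref{eq:stale} and \eqref{eq:heavy}, an arc moves by at least $\theta/2$ between receiving a label and being touched. So $N_t\le2\Psi/\theta$.

\emph{Activations.} Suppose $ab$ is activated at scale $j$, creating the arc $e$. It is a candidate because of a frame of scale $j+1$. Let $P$ be a witness for $a,b$ in that frame, and consider the next stable moment. If no arc of $P$ dies or is touched then, \eqref{eq:frame} gives $s_e\le3r_j/8$. By \eqref{eq:dual}, $\ell_e\le r_j/2$, so $r_j\bar x_e\ge1$, and $e$ has moved by at least $1/2$.

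So each activation at scale $j$ can be charged to the movement of its own arc, or to a touch or a death at scale $j+1$. Different activations have different next stable moments, so nothing is charged twice. Deaths at scale $j+1$ are at most the activations at that scale, and there are none at scale $J$. By downward induction, each scale has at most $2\Psi+N_t+1$ activations, where the last term allows for one in progress. Therefore $N_a+N_t=O(JWh/(\kappa\theta^2))$, which is at most $KW$ if $c_2$ is large. Each stable moment other than the first follows an activation or a death, so there are also only $O(KW)$ steps that return a certificate.
\end{proof}

\begin{lemma}\label{lem:work}
Under \eqref{eq:star}, the monitors take $Wn^{o(1)}\tau$ time. They consume at most $K'W$ arcs, counted with repetition, where $K'=n^{o(1)}$ does not depend on $W$.
\end{lemma}
\begin{proof}
Let $I_j$ be the number of insertions in monitor $j$. The levels behave as a binary counter. A block of level $k$ has at most $2^k$ vertices and is built at most $I_j/2^k$ times, so the blocks have total size at most $LI_j$. A vertex is processed at most once per block. Hence vertices enter monitor $j-1$ at most $LI_j$ times. They enter monitor $J-1$ at most $n+N_t$ times.

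Every insertion follows an entry or an eviction. The evictions in monitor $j$ are of four kinds.
\begin{itemize}[nosep]
\item Lemma~\ref{lem:cluster} leaves out at most $LI_j/(4L)=I_j/4$ vertices.
\item There are at most $LI_j\cdot LM$ attachments, so at most $I_j/4$ hosts reach $M'$ guests.
\item Each activation evicts two vertices.
\item Each touch or death prunes $O(1)$ vertices, amortized, and so causes $O(M')$ evictions.
\end{itemize}
By Lemma~\ref{lem:descent}, $I_j\le2LI_{j+1}+O(M'KW)$, where $I_J=0$. Thus $I_j=O((2L)^JM'KW)=Wn^{o(1)}$. This is below $2^L$, so the levels never run out. Each vertex of each block accounts for $n^{o(1)}$ consumed arcs and probes. The updates to the routing graphs are charged to activations, deaths and consumed arcs.

It remains to implement the search for hosts. A vertex lies in at most $LM+1$ frames of each scale. When a block $Z$ is built, then for each frame $X$ of scale $j+1$ that meets $Z$, build a two-dimensional range tree on $Z\cap X$. Its keys are the value $y_X$ and the index of the cluster. Give each canonical subset a neighbor-search structure. The keys never change, so only deletions occur. To find a host for $u$, try each frame $X$ of scale $j+1$ that contains $u$. The candidate condition is a half-line in $y_X$, and the permitted clusters form at most $M+1$ intervals. So a search, and likewise a deletion, takes $(LMh)^{O(1)}\tau$ time.
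\end{proof}

\begin{lemma}\label{lem:live}
Assume $K'\ge\Gamma$, and let $W=c_3K'JLnh^6$ for a large constant $c_3$. Under \eqref{eq:star}, at most $W/20$ arcs are live at any time.
\end{lemma}
\begin{proof}
Fix a time, a monitor and a level $k$. The \emph{survivors} are the arcs assigned to this level that are live at this time. A \emph{batch} is the lifetime of one block of level $k$. Let $C_i$ be the set of arcs of $S_k$ consumed during batch $i$. A survivor activated before batch $i$ is in $S_k$ throughout that batch, unless it belongs to $C_i$.

We turn the survivors of batch $i$ into \emph{links}, which are auxiliary edges that stand for one or two arcs. A survivor from case (b) is a link by itself. Next consider the $N_u$ overflow activations made for this level, during this batch, while processing a vertex $u$. When a load rises to $t$, at least $M-1$ clusters have load at least $t-1$. So every load is at most $1+N_u/(M-1)$. As long as two of the surviving arcs $uv$ and $uv'$ have hosts in different clusters, pair them into a link $vv'$. The unpaired arcs all go to one cluster. Keep one of them as a link, and ignore the others, of which there are at most $N_u/(M-1)$.

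The links of batch $i$ have two properties. First, the ends of each link are at distance more than $2h$ in the graph of earlier survivors outside $C_i$. For a single arc this holds because a probe failed, and for a pair it holds by Lemma~\ref{lem:cluster}(i).

Second, each vertex is an end of at most two links. Indeed, a vertex is the non-host end of at most one unpaired overflow link. In every other role it was evicted from a block of level at least $k$. That happens at most once in a batch, since building a block of such a level starts or ends the batch. Choose a matching $E_i$ containing at least a third of the links of batch $i$.

Now keep each batch independently with probability $p=1/(600K')$. From the kept matchings, remove every link that contains an arc of $C_i$ for some later kept batch $i$. Each arc lies in at most one link. So the expected number of remaining links is at least $p\sum_i|E_i|-p^2\sum_i|C_i|$. A path of at most $h$ links gives a walk of at most $2h$ arcs, so the remaining matchings satisfy the hypothesis of Lemma~\ref{lem:pg}. Therefore
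\[
\sum_i|E_i|\le O(nh^6/p)+p\sum_i|C_i| .
\]
At most $6\sum_i|E_i|$ survivors lie in links. Sum over the $JL$ levels, and add the base arcs and the ignored arcs. By Lemmas~\ref{lem:descent} and~\ref{lem:work}, the number of live arcs is at most
\[
2n+O(JLnh^6/p)+6pK'W+\frac{KW}{M-1}\le\frac{3W}{100}.\qedhere
\]
\end{proof}

Both quantities in \eqref{eq:star} grow by one at a time, and Lemmas~\ref{lem:descent} and~\ref{lem:live} keep them below half of their limits. So \eqref{eq:star} never fails, and the phase ends after $n^{1+o(1)}\tau$ time, with $n^{1+o(1)}$ arcs.

\begin{lemma}\label{lem:final}
At the end of the phase, $\nu(H)\ge\nu-\Delta/2$.
\end{lemma}
\begin{proof}
Let $y$ be the values from the last stable moment. We claim that $y(b)-y(a)\ge-3\Gamma$ for every edge $ab$ of $G$. All vertices are done in all monitors, and $a,b$ share the frame of scale $J$. Suppose they share a frame of scale $j+1$. If $ab$ is not a candidate at scale $j$, then $y(b)-y(a)>0$ by \eqref{eq:frame}. Otherwise they share a frame of scale $j$, by Lemma~\ref{lem:cover}. If this continues down to scale $0$, they are joined by at most $\Gamma$ arcs with $0<s_e\le3$. The claim follows.

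Let $f^*$ be the flow of a maximum matching of $G$, and extend the formula for $s_e$ to its edges. The flows $f$ and $f^*$ meet the same demands, so
\[
\frac{\cost(f)-\opt}\mu=\sum_es_ef_e-\sum_es_ef^*_e .
\]
By the claim and \eqref{eq:dual}, the second sum is at least $-3\Gamma n\ge-W/10$. In the first sum, an arc with $f_e\le0$ contributes at most $0$. An arc with $f_e>0$ contributes at most $2x_e\phi_e'(x_e)$, which is at most $4\eta$ if it is dead and $4\eta+2$ if it is live. So the first sum is at most $W/25+W/10$. Hence $\cost(f)\le\opt+\Delta/4$, and Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:bip}
A maximum matching in a $\tau$-searchable bipartite graph with $n$ vertices can be computed in $n^{1+o(1)}\tau$ time. The algorithm is deterministic if the search structure is.
\end{theorem}
\begin{proof}
Start with the empty matching and $\Delta=n$. Run a phase, compute a maximum matching of $H$ by Lemma~\ref{lem:explicit}, and halve $\Delta$. After $O(h)$ phases, $\Delta<1$.
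\end{proof}

\begin{corollary}\label{cor:bip}
A maximum matching in the bipartite intersection graph of $n$ red and blue disks can be computed in $n^{1+o(1)}$ expected time. For equally many red and blue points in $\{1,\ldots,U\}^2$, $n$ in total, a red--blue perfect matching that minimizes the longest edge can be computed in $n^{1+o(1)}\log U$ expected time.
\end{corollary}

The second statement follows by binary search on the squared length.

\section{Matchings for general disks}\label{sec:gen}

Let $G$ be the intersection graph of $n$ disks.

\subsection{Cliques and divisions}

\begin{lemma}\label{lem:div}
Let $N\ge2$, and let $b$ be at least a large constant times $N$. In $O(n\log n)$ expected time one can find disjoint cliques of size at least $N$, and \emph{pieces} of at most $b$ disks each, such that every edge with no end in the cliques lies inside a piece. The pieces have total size $O(n)$, and $O(n\sqrt{N/b})$ disks are in more than one piece.
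\end{lemma}
\begin{proof}
We recurse depth first, always dropping the disks that have already been put in a clique. A set of $m\le b$ disks is a piece. Otherwise, for a large constant $c$, compute in linear expected time a $2$-approximation to the smallest disk that contains $m/c$ centers \cite{hm}. Let $s$ be its radius. If $s=0$, these disks form a clique, and we recurse on the rest. Otherwise take the concentric circle with a uniformly random radius in $[s,2s]$. It encloses at least $m/c$ centers. It encloses at most $m/2$, because its interior is covered by $O(1)$ disks of radius $s/3$.

Put $w=s\sqrt{N/m}$. In expectation, at most $2\sqrt{Nm}$ disks of radius at most $w$ meet the circle. Resample until there are at most twice as many. A larger disk that meets the circle contains a point of the grid of side $w$ within distance $2w$ of the circle. There are $O(\sqrt{m/N})$ such points. Group the larger disks by these points, and output each group of size at least $N$ as a clique. Now $O(\sqrt{Nm})$ disks meet the circle. Recurse on the inside and on the outside, giving these disks to both.

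Each child is smaller than its parent by a constant factor, and a node multiplies the number of copies of disks by $1+O(\sqrt{N/m})$. Along any path of the recursion these factors have product $1+O(\sqrt{N/b})$. So at most $n(1+O(\sqrt{N/b}))$ copies ever exist, and the claims follow.
\end{proof}

If there are $t$ cliques, then $t\lfloor N/2\rfloor\le\nu$, and so $t\le3\nu/N$.

\subsection{Reduction to the bipartite case}

Let $R$ be the union of $t$ disjoint cliques of $G$, and put $G_0=G-R$. Let $O$ and $I$ be the Gallai--Edmonds sets of $G_0$. Define a bipartite graph $\mathcal B$ with the components of $O$ on one side and $I\cup R$ on the other. A component is adjacent to the disks that meet one of its disks.

\begin{lemma}\label{lem:reduce}
Suppose we have a maximum matching of $G_0$, the set $I$, the components of $O$, and a matching of $\mathcal B$ of size at least $\nu(\mathcal B)-e$. With one maximum matching computation in an induced subgraph of $G_0$, and $O(n)$ more time, one can find a matching of $G$ of size at least $\nu(G)-(t+e)/2$.
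\end{lemma}
\begin{proof}
Let $k$ be the number of components that a maximum matching of $\mathcal B$ misses. By Hall's theorem, some set of $s$ components has only $s-k$ neighbors in $\mathcal B$. Deleting these neighbors from $G$ leaves the $s$ components as odd components. So every matching of $G$ misses at least $k$ vertices.

The maximum matching of $G_0$ gives a matching of $\mathcal B$ that covers $I$. Augment it along all augmenting paths in its symmetric difference with the given matching of $\mathcal B$. The result covers $I$ and misses at most $k+e$ components. Let $\mathcal C$ consist of those of its edges that end in $R$, taken as edges of $G$. By the Gallai--Edmonds theorem, the subgraph of $G_0$ on the vertices not covered by $\mathcal C$ has a matching that misses at most $k+e$ vertices. Compute a maximum matching there, add $\mathcal C$, and pair up the remaining disks within each clique. At most $k+e+t$ vertices are missed.
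\end{proof}

To find matchings in $\mathcal B$, we replace it by a searchable graph $\mathcal B'$. One side is $O$. The other consists of $I\cup R$ and, for each component $Q$, of $|Q|-1$ dummy vertices adjacent to all of $Q$. Intersecting disks on opposite sides are adjacent. Let $q$ be the number of dummies. A matching of size $s$ in $\mathcal B$ extends to one of size $q+s$ in $\mathcal B'$. Conversely, a matching of size $q+s$ in $\mathcal B'$ covers at least $s$ components completely, and each of these has an edge to $I\cup R$. So matchings transfer with the same additive error. The graph $\mathcal B'$ has $O(n)$ vertices and is $O(\log^{11}n)$-searchable.

\subsection{Algorithm for the graph without the cliques}

\begin{lemma}\label{lem:small}
Let $G_0$ be an intersection graph of $n$ disks whose edges are covered by given pieces, of at most $b$ disks each and of total size $O(n)$. For any constant $\delta>0$, a maximum matching of $G_0$ can be computed in $n^{1+o(1)}b^{1/2+\delta}$ expected time.
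\end{lemma}
\begin{proof}
We first recall the standard construction of a biclique cover. Represent a disk by its center and radius, as a point in $\mathbb R^3$. The disks that meet a given disk are the points above a cone. Take two sets of at most $m$ disks, and regard one as points and the other as cones. For a constant $r$ and any $\delta'>0$, a cutting \cite{cegs} divides $\mathbb R^3$ into $O(r^{3+\delta'})$ cells, each crossed by at most $m/r$ cones. Each cell gives one biclique, between its points and the cones below it. After subdividing the point sets, $O(r^{3+\delta'})$ subproblems remain, each with $m/r^3$ points and $m/r$ cones.

Doing this once more with the roles exchanged leaves $O(r^{6+2\delta'})$ subproblems of size $m/r^4$. For large $r$ and small $\delta'$, recursion gives bicliques with $O(m^{3/2+\delta/2})$ vertices in total, in the same expected time. Apply this to the two halves of each piece, and recurse within each half. This covers the edges of $G_0$ by bicliques of total size $O(nb^{1/2+\delta/2})$.

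Replace each biclique $P\times Q$ by a Bene\v{s} network \cite{benes}, with unused terminals removed. This is an acyclic network of size $O((|P|+|Q|)h)$, in which any subsets of $P$ and $Q$ of equal size can be joined by disjoint paths. Split each internal node $z$ into two vertices $z^-,z^+$ joined by an edge. Arcs into $z$ become edges at $z^-$, and arcs out of $z$ become edges at $z^+$. Call the resulting graph $G'$, and let $\mathcal C$ be its matching of all edges $z^-z^+$.

An augmenting path for $\mathcal C$ runs through a single network from $P$ to $Q$, so its ends are adjacent in $G_0$. Conversely, the edges of any matching of $G_0$ can be routed as disjoint augmenting paths. Thus $\nu(G')=|\mathcal C|+\nu(G_0)$, and the symmetric difference of $\mathcal C$ with a maximum matching of $G'$ yields a maximum matching of $G_0$. Apply Lemma~\ref{lem:explicit} to $G'$. Check the answer by Lemma~\ref{lem:edmonds}, and repeat if it is wrong.
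\end{proof}

\subsection{The results}

\begin{theorem}\label{thm:near}
Given $n$ disks and $\eps\in(0,1)$, a matching of size at least $(1-\eps)\nu$ in their intersection graph can be computed in $O(n\eps^{-2}\log^{11}n+n\eps^{-8})$ expected time.
\end{theorem}
\begin{proof}
It suffices to lose $O(\eps\nu)$ edges. Put $N=\lceil2/\eps\rceil$. Using \cite{kmrss}, compute a maximal matching, and let $V_0$ be its vertex set. Then let each vertex of $V_0$ in turn pick up to $N$ neighbors outside $V_0$ that are not yet picked. Keep only $V_0$ and the picked disks. Their number is $n'=O(\nu/\eps)$.

This loses at most $\nu/N$ edges. Indeed, suppose a maximum matching joins $v\in V_0$ to a disk that was not kept. Then $v$ picked $N$ disks, and can be matched to one of them unless the maximum matching covers them all. The vertices outside $V_0$ are independent, so it covers at most $\nu$ of them.

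Apply Lemma~\ref{lem:div} to the kept disks with $b=\Theta(\eps^{-5})$. Delete the $O(n'\eps^2)=O(\eps\nu)$ disks that lie in several pieces. Now $G_0$ is a disjoint union of graphs with at most $b$ vertices each. So its maximum matchings and its Gallai--Edmonds sets can be computed explicitly in $O(nb^{3/2})$ time \cite{gt}.

Run $O(\eps^{-2})$ rounds of the Hopcroft--Karp algorithm on $\mathcal B'$, each with $O(n)$ search operations \cite{eik}. The additive error is $e=O(\eps^2n')=O(\eps\nu)$. Since also $t=O(\eps\nu)$, Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{theorem}\label{thm:gen}
Given $n$ disks, $\eps\in(0,1)$ and a constant $\delta>0$, a matching of size at least $(1-\eps)\nu$ in their intersection graph can be computed in $n^{1+o(1)}\eps^{-1/2-\delta}$ expected time. A maximum matching can be computed in $O(n^{4/3+\delta})$ expected time.
\end{theorem}
\begin{proof}
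Apply Lemma~\ref{lem:div} with $b=\Theta(N)$. Compute a maximum matching of $G_0$ by Lemma~\ref{lem:small}, its Gallai--Edmonds sets by Lemma~\ref{lem:edmonds}, and a maximum matching of $\mathcal B'$ by Theorem~\ref{thm:bip}. Lemma~\ref{lem:reduce}, with a second call to Lemma~\ref{lem:small}, gives a matching of size at least $\nu-t/2$. The expected time is $n^{1+o(1)}N^{1/2+\delta}$.

For the first claim take $N=\lceil2/\eps\rceil$, so that $t/2\le\eps\nu$. For the second take $N=\lceil n^{2/3}\rceil$. Then $t\le n^{1/3}$, and we find the at most $t/2$ missing augmenting paths by Lemma~\ref{lem:edmonds}.
\end{proof}

\end{document}
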